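# Identifiability of hidden Markov models: a short proof with fair coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zubia and Jansen proved that deterministic identifiability of hidden Markov models is ∀ℝ-hard for simply parameterized families, and that the standard variants of identifiability lie in low levels of the real hierarchy, hence in PSPACE. We give a short proof of these results. The lower bound follows from one identity: every quartic form $F$ gives a family of binary models whose output is a sequence of fair coin flips exactly when $F(x)=0$. A variant proves ∀ℝ-hardness for mask families, where only coNP-hardness was known.

## 1. The theorem

### Definitions

We follow Zubia and Jansen [ZJ]. A *hidden Markov model* (HMM) $M=(\pi,A,B)$ has $n$ states, an initial row distribution $\pi$, a transition matrix $A$, and an emission matrix $B$. Its output begins with the word $w=y_1\cdots y_L$ with probability

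$$P_M(w)=\pi T_w\mathbf 1,\qquad T_w=T_{y_1}\cdots T_{y_L},\qquad T_y=\operatorname{diag}(B_{1y},\dots,B_{ny})A .$$

We write:

- $M\equiv M'$ if $P_M=P_{M'}$;
- $M\cong M'$ if the models differ by a renaming of states;
- $M\sim M'$ if the models are bisimilar.

A *bisimulation* is an equivalence relation on the disjoint union of the two state sets such that related states have the same emission row and send the same mass to each class. The models are *bisimilar* if $\pi$ and $\pi'$ give the same mass to each class of the coarsest bisimulation.

A *family* is a polynomial map $\phi$ from a semialgebraic set $\Theta\subseteq\mathbb R^K$ to the $n$-state HMMs. It is given by its polynomials and a quantifier-free formula for $\Theta$, with rational coefficients and exponents in binary. Two subclasses matter.

- In a *simple* family, each entry is a rational constant, $\theta_i$, or $1-\theta_i$. The domain consists of all $\theta\in[0,1]^K$ that make the model stochastic.
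- A *mask* family is a simple family in which each nonconstant ("open") entry is its own parameter, used nowhere else.

Each problem below takes a family as input. The first two also take a target $M^*=\phi(\theta^*)$ with $\theta^*\in\Theta$ rational.

- **ID($\bowtie$)**, where $\bowtie$ is $=$, $\cong$ or $\sim$: does $\phi(\theta)\equiv M^*$ imply $\phi(\theta)\bowtie M^*$ for all $\theta\in\Theta$?
- **LOCAL**: is $M^*$ an isolated point of $\{M\in\phi(\Theta):M\equiv M^*\}$? In [ZJ] this is asked only for the family of all $n$-state HMMs.
- **FAMILY**: is the following set empty?
$$\mathrm{Bad}=\{\theta\in\Theta:\ \exists\theta'\in\Theta,\ \phi(\theta')\equiv\phi(\theta),\ \phi(\theta')\ne\phi(\theta)\}.$$
- **GENERIC**: is $\dim\mathrm{Bad}<\dim\Theta$? Here $\dim\emptyset=-1$, and an empty $\Theta$ counts as a yes-instance.

The classes ∃ℝ, ∀ℝ, ∀∃ℝ and ∃∀ℝ consist of the problems that reduce, by polynomial-time many-one reductions, to the truth of sentences over the reals with the indicated quantifier blocks. Recall that coNP ⊆ ∀ℝ.

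**Theorem.**

**(a)** ID($=$), ID($\cong$), ID($\sim$) and LOCAL are ∀ℝ-hard for simple families over a binary alphabet.

**(b)** They remain ∀ℝ-hard for binary mask families in which only emission entries are open.

**(c)** For arbitrary families and finite alphabets, ID($=$), ID($\sim$), LOCAL and FAMILY are in ∀ℝ, ID($\cong$) is in ∀∃ℝ, and GENERIC is in ∃∀ℝ ∩ ∀∃ℝ. Hence all are in PSPACE.

In particular, ID($=$) and ID($\sim$) are ∀ℝ-complete, and each is polynomial-time equivalent to its restriction to binary masks.

### Previous work

The best previous result, and the only previous proof I know, is in [ZJ]. It gives (a) for the three ID problems, coNP-hardness of those problems for masks, and (c) with their version of LOCAL. One corollary there calls ID($\cong$) complete in passing, but the bounds proved for that problem are the ones stated above.

The lower bounds of [ZJ] use five constructions:

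1. An equation is encoded in a probabilistic automaton. A selector variable plants a known solution, and a scaling variable compares the two sides.
2. The automaton is simulated by an HMM.
3. An extra gadget destroys bisimilarity.
4. The alphabet is recoded in binary.
5. A separate reduction from 3SAT handles masks.

### What is new

Identity (2) below replaces the first four constructions. Homogeneity supplies the known solution, and the alphabet $\{\pm1\}$ absorbs negative coefficients. The parameters sit in the emissions, so one argument covers all three notions of uniqueness.

A five-row gadget replaces the fifth construction and proves more. It settles ∀ℝ-completeness for masks, which [ZJ] lists as "open (but unexpected)". Hardness of LOCAL comes for free, though only when the family is part of the input.

The upper bounds are a shorter assembly of known techniques, credited where they are used. A direct computation replaces the guessed equivalence certificate of [ZJ]. One lemma replaces both their explicit estimates for LOCAL and their appeal to a dimension algorithm for GENERIC.

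### Results used without proof

The lower bounds use only the first of these standard facts. None of them concerns HMMs.

**F1** [S, Lemma 3.9]. It is ∃ℝ-hard to decide whether given rational polynomials of degree at most two have a common zero in the closed unit ball.

**F2** (quantifier elimination; a weak form of [BPR, Theorem 14.16]). There is an absolute integer constant $c$ with the following property. Let $W\subseteq\mathbb R^k$ be defined by an existential formula over $0,1,+,-,\times,<,=$ of length at most $N$, where $N\ge\max(k,2)$. Put $D=2^{N^c}$. Then membership in $W$ is determined by the signs of finitely many nonzero integer polynomials, each of degree less than $D$ and with coefficients of absolute value less than $2^D$.

**F3** [R; BPR, Remark 13.10]. Sentences over the reals with a fixed number of quantifier blocks are decidable in PSPACE.

**F4** [BCR, §2.8]. The dimension of a semialgebraic set is the largest $r$ such that some projection onto $r$ coordinates has nonempty interior. Dimension adds under products of nonempty sets, does not increase under linear maps, and takes the maximum under finite unions.

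## 2. Hardness for simple families

### The source problem

It is ∃ℝ-hard to decide whether a quartic form has a nontrivial real zero. This is known [S], and here is the derivation from F1. Homogenize the given polynomials in $x_1,\dots,x_k$ to quadratic forms $q_j(x_0,\dots,x_k)$, and put

$$F=\sum_j q_j^2+(x_0^2-x_1^2-\dots-x_{k+1}^2)^2 .$$

A nontrivial zero of $F$ has $x_0\neq0$, and scaling it to $x_0=1$ gives a common zero in the unit ball. Conversely, such a common zero extends to a zero of $F$ with $x_0=1$. Every variable occurs in $F$, since the coefficient of $x_i^4$ is at least 1.

It therefore suffices to construct a target that is identifiable exactly when $F$ has no nontrivial zero.

### Tables of coins

Use the alphabet $\{\pm1\}$. A state has *bias* $b\in[-1,1]$ if it emits $y$ with probability $(1+by)/2$.

A *table* is a matrix $(b_{rt})$ of biases with $\ell$ columns, together with a positive rational weight $c_r$ for each row. Put $C=\sum_r c_r$. The HMM of the table has one state for each entry and one absorbing state of bias 0. It starts at the left end of row $r$ with probability $c_r/C$, walks along that row, and then enters the absorbing state. Thus, for $L\ge\ell$,

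$$2^L\,P(y_1\cdots y_L)=\frac1C\sum_r c_r\prod_{t=1}^{\ell}(1+b_{rt}y_t).\tag{1}$$

Call an HMM *fair* if its output is a sequence of independent uniform signs. For a table, this means that (1) is identically 1.

**Lemma 1.** If a reachable state of $M'$ has a bias that occurs nowhere in $M$, then none of $M'=M$, $M'\cong M$, $M'\sim M$ holds.

*Proof.* Only bisimilarity needs an argument. Suppose $M'\sim M$. A state of $M'$ with positive initial mass is related to a state of $M$, because its class has equal initial mass in both models. This property passes along transitions of positive probability, because related states send equal mass to each class. So every reachable state of $M'$ is related to a state of $M$, and has the same bias as that state. ∎

### Proof of (a)

Build a table with four columns. For each term $a\,x_{i_1}x_{i_2}x_{i_3}x_{i_4}$ of $F$, and each of the eight vectors $s\in\{\pm1\}^4$ with $s_1s_2s_3s_4=\operatorname{sgn}a$, include the row

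$$(s_1x_{i_1},\ s_2x_{i_2},\ s_3x_{i_3},\ s_4x_{i_4})\qquad\text{with weight }|a|.$$

Let each $x_i$ range over $[-1,1]$, and put $\theta_i=(1+x_i)/2$. Then $\pi$ and $A$ are constant, and every emission probability is $\theta_i$, $1-\theta_i$ or $1/2$. So this is a simple family, and it is constructed in polynomial time.

A product of one, two or three distinct coordinates of $s$ sums to zero over the eight sign vectors. Expanding (1) therefore gives

$$\boxed{\,2^L\,P(y_1\cdots y_L)=1+\frac 8C\,F(x)\,y_1y_2y_3y_4\,}\tag{2}$$

Take $x=0$ as the target. By (2), the member with parameter $x$ is output-equivalent to the target exactly when $F(x)=0$.

If $F$ has no nontrivial zero, the target is the only such member, and all four problems have answer yes.

Otherwise, by homogeneity, $F$ has nontrivial zeros arbitrarily close to 0. Each gives an output-equivalent member with a reachable state of nonzero bias, whereas every bias in the target is 0. By Lemma 1, all four problems have answer no. ∎

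## 3. Hardness for masks

A mask cannot tie the biases of two states together. However, several rows can share one state if only fair coins follow it. We arrange that every repeated variable occurs in such a position.

### Proof of (b)

**The equations.** Write $F=\sum_m a_m\mu_m$, where the $\mu_m$ are monomials. Compute each $\mu_m$ into a new variable $z_m$ by three equations of the form $z=uv$, each with a new variable on the left. Using one more variable $h$, express $F=0$ by two linear equations with positive coefficients:

$$h+\sum_{a_m>0}a_mz_m=0,\qquad h+\sum_{a_m<0}|a_m|z_m=0 .$$

Call all variables so far, including the $x_i$, *system variables*. Solutions of the system correspond bijectively to zeros of $F$.

**The table.** Give each equation its own two adjacent columns and its own rows. These rows are zero outside the two columns.

- A linear equation $\sum_v\lambda_v v=0$ gets a row $(v,0)$ of weight $\lambda_v$ for each of its variables $v$.
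- An equation $z=uv$ gets two fresh variables $\alpha,\beta$ and five rows of weight 1:
$$(\alpha,v),\qquad(u,0),\qquad(1,z),\qquad(-1,0),\qquad(0,\beta).$$

Let $y,y'$ be the letters emitted in the two columns of an equation. Apart from the constant term, its rows contribute to the sum in (1), respectively,

$$\Big(\sum_v\lambda_v v\Big)y\qquad\text{or}\qquad(\alpha+u)\,y+(v+z+\beta)\,y'+(\alpha v+z)\,yy'.$$

Distinct multilinear monomials are linearly independent on $\{\pm1\}^\ell$. So the model is fair exactly when all these coefficients vanish. For a product equation, this says

$$\alpha=-u,\qquad\beta=-v-z,\qquad z=uv.$$

Hence the model is fair exactly when $F(x)=0$ and every other variable takes its prescribed value. Each prescribed value is a polynomial in $x$ without constant term.

**The mask.** Every occurrence of a system variable is followed only by zeros in its row. Send its state directly to the absorbing state, and then merge all states that carry the same system variable. Neither step changes the output distribution. Each $\alpha$ and $\beta$ occurs only once, so every variable is now the bias of exactly one state, and that state is reachable.

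Open both emission entries of each of these states, and fix all other entries. This is a mask family, constructed in polynomial time, in which the variables range independently over $[-1,1]$.

**Correctness.** The target sets every variable to 0. It is fair, and its biases lie in $\{0,\pm1\}$. If $F$ has no nontrivial zero, the target is the only fair member. Otherwise, scaling a nontrivial zero toward 0 makes all variables tend to 0. This gives fair members arbitrarily close to the target, each with a reachable state of bias $x_i\notin\{0,\pm1\}$. Lemma 1 finishes the proof. ∎

## 4. Upper bounds

Call a condition on real variables, or the set it defines, *existential* if an existential formula for it can be written in time polynomial in the input size. Call it *explicit* if one can write, in polynomial time, a straight-line program that decides it. The program may use rational constants, $+,-,\times$, and comparisons that return 0 or 1.

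Explicit conditions are closed under Boolean operations. They are also existential: quantify the value of each instruction, require each value to be correct, and require the output to be 1. The condition $\theta\in\Theta$ is explicit, and such a program can compute $\phi(\theta)$, using repeated squaring for binary exponents.

### The ID problems and FAMILY

**Lemma 2.** The conditions $M\equiv M'$ and $M\sim M'$ on two $n$-state HMMs are explicit.

The proof combines the classical word-length bound [P] with a sum-of-squares computation, as in [CMR, KMOWW]. For bisimilarity it uses partition refinement, as does [ZJ].

*Proof.* Let $A,B,T_y$ refer to the disjoint union of the two models, and put $v=(\pi,-\pi')$. Then $P_M(w)-P_{M'}(w)=vT_w\mathbf 1$.

The increasing spaces $V_j=\operatorname{span}\{T_w\mathbf 1:|w|\le j\}\subseteq\mathbb R^{2n}$ satisfy $V_{j+1}=V_0+\sum_yT_yV_j$, so they stabilize by $j=2n$. Thus words of length at most $2n$ decide equivalence. By taking marginals, words of length exactly $2n$ suffice. Compute

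$$G_0=\mathbf 1\mathbf 1^{\mathsf T},\qquad G_{j+1}=\sum_yT_yG_jT_y^{\mathsf T}.$$

Then $vG_{2n}v^{\mathsf T}=\sum_{|w|=2n}(vT_w\mathbf 1)^2$, which vanishes exactly when $M\equiv M'$.

For bisimilarity, represent equivalence relations by 0/1 matrices. Let $R_0$ relate states with equal rows of $B$. Let $R_{j+1}$ relate states that are related by $R_j$ and have equal rows of $AR_j$, that is, states that also send equal mass to each class of $R_j$.

These relations stabilize by $j=2n$, and the stable relation is a bisimulation. By induction, every bisimulation refines every $R_j$. So $R_{2n}$ is the coarsest bisimulation, and $M\sim M'$ exactly when $vR_{2n}=0$. ∎

By Lemma 2, a counterexample $\theta$ to ID($=$) or ID($\sim$) is described by an explicit condition. So is a counterexample $(\theta,\theta')$ to FAMILY. These three problems are therefore in ∀ℝ, and the set Bad is existential.

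ID($\cong$) says that for every $\theta$ there is a matrix $\Pi$ satisfying this explicit condition: if $\theta\in\Theta$ and $\phi(\theta)\equiv M^*$, then $\Pi$ is a permutation matrix carrying $M^*$ to $\phi(\theta)$. So ID($\cong$) is in ∀∃ℝ.

### LOCAL and GENERIC

Both bounds come from testing a single point. The use of repeated squaring to imitate generic or infinitesimal numbers follows Koiran [K] and Bürgisser and Cucker [BC].

**Lemma 3.** For an existential set $W\subseteq\mathbb R^k$, one can write in polynomial time an existential sentence $\mathrm{test}(W)$ with the following property. For some integer $D\ge2$ and some $\rho>0$, the curve

$$\gamma(t)=(t,t^D,\dots,t^{D^{k-1}}),\qquad 0<t\le\rho,$$

lies in the interior of $W$ if $\mathrm{test}(W)$ is true, and misses $W$ if it is false.

*Proof.* Take $D=2^{N^c}$ and the polynomials from F2, and put $\rho=4^{-D}$. By uniqueness of base-$D$ expansions, substituting $\gamma(t)$ sends distinct monomials to distinct powers of $t$. Each polynomial thus becomes a nonzero integer polynomial in $t$ with coefficients of absolute value less than $2^D$.

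On $(0,\rho]$ its lowest term dominates the rest, because $2^D(t+t^2+\cdots)<1$. So each polynomial has a constant nonzero sign along the curve. The curve therefore lies in the interior of $W$ or misses $W$.

Let $\mathrm{test}(W)$ say that $\gamma(\rho)\in W$. The coordinates of this point are obtained from $1/4$ by $kN^c$ successive squarings, so the sentence can be written in polynomial time. ∎

**LOCAL.** The set

$$W=\{\|\phi(\theta)-M^*\|^2:\ \theta\in\Theta,\ \phi(\theta)\equiv M^*\}\subseteq\mathbb R$$

is existential. The target fails to be isolated exactly when $W$ contains arbitrarily small positive numbers. By Lemma 3, this is equivalent to $\mathrm{test}(W)$. So LOCAL is in ∀ℝ.

**GENERIC.** We first reprove Koiran's result [K] that "$\dim S\ge r$" is existential for every existential set $S\subseteq\mathbb R^K$. For $r=0$ it says that $S$ is nonempty. For $1\le r\le K$, consider the existential set

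$$W=\{(Qs_0-p,\dots,Qs_r-p):\ Q\in\{0,1\}^{r\times K},\ s_0,\dots,s_r\in S,\ p\in\mathbb R^r\}\subseteq\mathbb R^{r(r+1)}.$$

If $\dim S\ge r$, some coordinate projection $QS$ has an interior point $p$. Then $W$ contains a neighborhood of 0, so $\mathrm{test}(W)$ is true.

If $\dim S<r$, note that $W$ is a finite union of linear images of $S^{r+1}\times\mathbb R^r$. By F4,

$$\dim W\le(r+1)(r-1)+r<r(r+1).$$

So $W$ has empty interior, and $\mathrm{test}(W)$ is false. This proves Koiran's result.

Finally, as in [DZBL, ZJ], GENERIC is the statement

$$\neg(\dim\Theta\ge0)\ \vee\ \bigvee_{r=0}^K\big(\dim\Theta\ge r\ \wedge\ \neg(\dim\mathrm{Bad}\ge r)\big).$$

It is built by $\wedge$ and $\vee$ from existential and universal sentences. After giving these sentences disjoint variables, we can move the two kinds of quantifier to the front in either order. So GENERIC is in ∃∀ℝ ∩ ∀∃ℝ.

F3 now places all the problems in PSPACE, which completes the proof of (c). ∎
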